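\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{define}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Menu}{\mathrm{Menu}}
\newcommand{\Bundle}{\mathrm{Bundle}}

\begin{document}
\title{Designing Markets for Revenue with Contingent Payments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A platform that displays a merchant's deal sees how consumers respond and
can make the merchant's payment depend on that response. Cai, Mahdian,
Mehta, and Waggoner used such payments to maximize welfare when merchants
privately know both their values and the distribution of the response.
The corresponding revenue problem is multidimensional even for one slot,
and mechanisms that ignore the response can lose an unbounded factor.

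We solve this problem up to an absolute constant, for any number of merchants
with subadditive valuations over independent slots and any finite sets of
responses. The better of two truthful mechanisms earns a constant fraction
of the optimal Bayesian revenue under unrestricted contingent payments. One
posts ordinary bundle prices. The other posts a menu of lotteries for each
slot, with payments depending only on the response in that slot. If payments
must be nonnegative, the lotteries can be removed. If subsidies are allowed,
deterministic mechanisms lose an unbounded factor, already for one merchant,
one slot, and one purchase decision. We extend the guarantee to arbitrarily
correlated beliefs and to objectives that also count merchants and consumers.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A seller often learns something about a buyer after the sale. A daily deals
platform sees whether a coupon is purchased, an advertising platform sees
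conversions, and a licensor sees the licensee's sales. The buyer can usually
predict these events better than the seller can. Cai, Mahdian, Mehta, and
Waggoner~\cite{cmmw} modeled this by giving each merchant a private
valuation and a private belief, related in an arbitrary way. They determined
which welfare objectives can be maximized by deterministic truthful
mechanisms. In those objectives payments cancel. A platform that cares about
its revenue faces two further difficulties.

First, contingent payments are very powerful. A merchant's choice between an
upfront fee and a fee per purchase reveals her belief, and so may reveal her
value. One observed purchase decision can multiply the optimal revenue by an
arbitrarily large factor. With many slots, the platform can write contracts
on exponentially many combinations of events.

Second, the platform may profit from paying some merchants. A contract that
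separates two valuable types may have negative expected cost to a third.
Revenue can then be a small difference between large receipts and large
subsidies. The usual approximation arguments split the types into regions,
bound each region separately, and give up a constant fraction of the
receipts. Here these steps can lose everything.

Can a simple market compete with every mechanism that uses contingent
payments? We show that it can. For subadditive merchants and independent
slots, a constant fraction of the optimal revenue is earned either by
noncontingent bundle prices or by separately posted menus, from which each
merchant accepts at most one offer. Each menu comes from a problem with one
merchant and one slot. When the observed event is a purchase, an offer is
just a winning probability, a fixed fee, and a fee per purchase. So contracts
on combinations of events improve revenue by at most a constant factor, and
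so does the relaxation from dominant-strategy to Bayesian incentives.

We also determine when lotteries are needed. Against mechanisms that never
pay a merchant, deterministic menus that never pay a merchant suffice.
Against mechanisms with subsidies, no deterministic mechanism achieves any
constant, even in the smallest case of the daily deals model.

The main step is to show that little is gained by making one subsidy support
contracts on many slots at once. For each slot and each scale of value, the
minimax theorem supplies a small random set of types whose utility accounts
for the subsidies and information rents at that scale. A priority rule then
combines these sets so that each unit of a merchant's utility is charged to
at most one slot. The constants we obtain are large, and we do not claim
that all the prices can be computed efficiently.

Section~\ref{sec:model} gives the model and Section~\ref{sec:mechanism}
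proves the main theorem. Section~\ref{sec:impossibility} shows that its
ingredients are necessary. Section~\ref{sec:general} treats general beliefs
and objectives.

\paragraph{Related work.}
Auctions with contingent payments go back to Hansen~\cite{hansen};
see~\cite{dks,ball} and the survey~\cite{skrzypacz}. That literature mostly
studies one good and one-dimensional types. Riordan and
Sappington~\cite{rs} and Cr\'emer and McLean~\cite{cm} give conditions on
beliefs under which the full surplus can be extracted, and~\cite{acl}
studies revenue from one bidder with an external signal. We impose no
condition relating beliefs to values. Like~\cite{cmmw}, Bergemann et
al.~\cite{bergemann} use observations made after the allocation to pursue
welfare. We know of no earlier constant-factor guarantee for multi-item
revenue with general contingent payments.

Without contingent payments, simple mechanisms are approximately optimal for
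independent items~\cite{bilw,yao,rw,cdw}. The closest result is that of Cai
and Zhao~\cite{cz}, a constant factor for many XOS bidders. For subadditive
bidders, item prices and entry fees lose a factor doubly logarithmic in the
number of items~\cite{dkl}, and nontruthful auctions lose a
constant~\cite{ccw}. The benchmark in these papers can be arbitrarily smaller
than ours. Unbounded gains from lotteries are known for several correlated
items~\cite{bckw,hn} and for dynamic sales~\cite{pppr}. Cai et
al.~\cite{thirdparty} show that simple mechanisms fail when a buyer holds a
private belief about an item type on which the seller can condition the
allocation. Our states are realized after the allocation.

Several of our tools are borrowed. Splitting values into a core and a tail is
due to Li and Yao~\cite{ly}, and extracting the core through entry fees to
\cite{bilw,yao,cz}. Discounting a menu to repair approximate incentives is
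attributed to Nisan (see~\cite{bbhm}). Our additive reserves follow Gravin
and Wang~\cite{gw}. Our bundle prices combine the prophet inequality of
Correa and Cristi~\cite{cc} with pricing by continuation values, as
in~\cite{bhkko}.

\section{The Model}
\label{sec:model}

There are $m$ merchants and a finite set $J$ of \emph{slots}, each of which
goes to at most one merchant. Merchant $i$ has a private type
$\theta_i=(\theta_{ij})_{j\in J}$. The components $\theta_{ij}$ are drawn
independently from known distributions with finite supports $\Theta_{ij}$.

Her value $v_i(\theta_i,S)$ for $S\subseteq J$ depends only on the components
in $S$. It is monotone and subadditive in $S$ and is zero on the empty set.
We often omit $\theta_i$, and we write $V_{ij}=v_i(\{j\})$. Merchants
maximize expected value minus expected payment.

The component $\theta_{ij}$ also determines a \emph{belief} $p_{ij}$. This is
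the distribution of a \emph{state} $\omega_{ij}$ in a finite set
$\Omega_{ij}$, which is observed if $i$ wins $j$. Given the types, the states
are independent. The joint distribution of $V_{ij}$ and $p_{ij}$ is
arbitrary. The basic model of~\cite{cmmw} has one slot and two states.

A mechanism chooses a possibly random allocation from the reports, and then
charges payments that may depend on the states. Let $\OPT$ be the supremum
of the expected revenue over Bayesian incentive compatible, interim
individually rational mechanisms. We let these mechanisms use all states,
even unobserved ones, which only strengthens the benchmark. Let $\OPT^+$ be
the same supremum when every payment must be nonnegative. A mechanism is
\emph{truthful} if, whatever the others report, honest reporting maximizes a
merchant's utility and makes it nonnegative. Utility here is in expectation
over the states and the mechanism's coins.

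For $t:\Omega_{ij}\to\mathbb R$, write $t(p)=\sum_\omega p(\omega)t(\omega)$.

\begin{define}
An \emph{offer} of slot $j$ to merchant $i$ at \emph{reserve} $T\ge0$ is a
pair $(x,t)$ with $x\in(0,1]$ and $t:\Omega_{ij}\to\mathbb R$. If she
accepts, then with probability $x$ she wins $j$ and pays
$T+t(\omega_{ij})/x$, and otherwise nothing happens. Her utility is
$x(V_{ij}-T)-t(p_{ij})$. We call $t(p_{ij})$ the \emph{markup}; declining has
utility and markup zero. The offer is \emph{sure} if $x=1$ and
$T+t(\omega)\ge0$ for all $\omega$. A \emph{menu} is a finite set of offers
at a common reserve.
\end{define}

\begin{define}
A \emph{posted-menu mechanism} fixes a menu for each pair $(i,j)$. Merchants
arrive in the order $1,\dots,m$, and each accepts at most one offer in total
from her menus for the unsold slots. In a \emph{bundle-price mechanism},
each arriving merchant instead buys at most one set of unsold slots, at
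nonnegative prices that depend only on her index and on which slots remain.
\end{define}

The designer specifies how ties are broken. Both formats are truthful when
the mechanism chooses on behalf of the reported type. Let $\Menu$ and
$\Bundle$ be the suprema of their revenues. Let $\Menu^+$ be the supremum for
posted menus of sure offers; these mechanisms are deterministic and never
pay a merchant.

\section{A Truthful Mechanism via Single-Slot Menus}
\label{sec:mechanism}

Our main result is that one of the two formats is always approximately
optimal.

\begin{theorem}
\label{thm:main}
In every market,
\[
\OPT\le 680\,\Menu+72\,\Bundle
\qquad\text{and}\qquad
\OPT^+\le 680\,\Menu^++72\,\Bundle .
\]
\end{theorem}

We prove both statements together. In the second, the \emph{no-subsidy
case}, all menus below are restricted to sure offers and $\Menu$ is read as
$\Menu^+$.

We first choose the reserves. Let $r_{ij}(T)\ge0$ be the supremum, over menus
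at reserve $T$ and best responses to them, of the expected markup when $i$ is
offered slot $j$ alone. Let
\[
\pi_{ij}(T)=\max_{s\ge T/2}\,(2s-T)\Pr[V_{ij}\ge s],
\qquad \rho_{ij}(T)=2r_{ij}(T)+\pi_{ij}(T).
\]
Both $r_{ij}$ and $\pi_{ij}$ are nonnegative, bounded and $1$-Lipschitz. For
$r_{ij}$ the last property holds because changing the reserve while keeping
the actual payments fixed changes each markup by at most the same amount. By
Brouwer's theorem there are $a_i,b_j\ge0$ with
\[
a_i=\sum_j\rho_{ij}(a_i+b_j),\qquad b_j=\sum_i\rho_{ij}(a_i+b_j).
\]
Set $T_{ij}=a_i+b_j$. From now on $r_{ij},\pi_{ij},\rho_{ij}$ denote the
values at $T_{ij}$. Put
\[
R=\sum_{i,j}\rho_{ij}=\sum_i a_i=\sum_j b_j,\qquad \Pi=\sum_{i,j}\pi_{ij}.
\]
The definition of $\pi_{ij}$ gives
\begin{equation}
\label{eq:tail}
s\Pr[V_{ij}\ge s]\le\pi_{ij}\qquad\text{for all }s\ge T_{ij}.
\end{equation}

We will use the following standard fact. It holds for prices of either sign.

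\begin{lemma}
\label{lem:half}
A buyer chooses among finitely many options. Suppose that an option with
price $t$ is within $\varepsilon$ of maximizing her utility. After all prices
are halved, every best option has new price at least $t/2-\varepsilon$.
\end{lemma}
\begin{proof}
Let the given option have value $w$, and let the new choice have value $w'$
and old price $t'$. Add $w-t\ge w'-t'-\varepsilon$ and $w'-t'/2\ge w-t/2$.
\end{proof}

For menus, we apply the lemma with value $x(V-T)$ and with the markup as the
price.

\subsection{Accounting for Subsidies}

Fix a pair $(i,j)$ and drop its indices. A component $\tau\in\Theta$ has
value $V_\tau$ and belief $p_\tau$. The next definition describes how a
mechanism for many slots looks from one slot.

\begin{define}
A \emph{scheme} assigns to each $\tau\in\Theta$ numbers $x_\tau\in[0,1]$ and
$u_\tau,d_\tau\ge0$ and a function $t_\tau:\Omega\to\mathbb R$, such that
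\begin{equation}
\label{eq:scheme}
x_\sigma V_\tau-t_\sigma(p_\tau)\;\le\;u_\tau\;\le\;
x_\tau V_\tau-t_\tau(p_\tau)+d_\tau\qquad\text{for all }\sigma,\tau\in\Theta.
\end{equation}
In the no-subsidy case we also require $t_\tau\ge0$.
\end{define}

Here $u_\tau$ will be the merchant's utility and $d_\tau$ the value of the
other slots she receives. The point of the following lemma is that $h$ has
small mean and does not depend on the scheme.

\begin{lemma}
\label{lem:certificate}
Let $z>0$ and $H=\{\tau:V_\tau>T+z\}$. There is $h:\Theta\to[0,1]$ with
$h=1$ on $H$ and $\E h\le2\rho/z$ such that every scheme satisfies
\[
\E[(xV-2d)\one_H]\le\E[hu]+2\rho .
\]
\end{lemma}
\begin{proof}
Let $\mathcal H$ be the set of $h:\Theta\to[0,1]$ that equal $1$ on $H$. It
suffices to find $h\in\mathcal H$ such that, for every scheme,
\begin{equation}
\label{eq:game}
\E[(xV-2d)\one_H]+\E[h(z-u)]\le2\rho .
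\end{equation}
Indeed, the all-zero scheme then gives $z\,\E h\le2\rho$.

\emph{With subsidies.} Take a scheme with all $x_\sigma>0$, and post the menu
$\{(x_\sigma,(t_\sigma+z)/2):\sigma\in\Theta\}$. By~\eqref{eq:scheme},
$t_\sigma(p_\tau)\ge-u_\tau$. So every $\tau$ pays a markup of at least
$\min(0,z-u_\tau)/2$.

For $\tau\in H$ we use a different bound. With markups $t_\sigma+z$, every
option, including declining, would give her at most $u_\tau$, and her own
offer would give her at least $u_\tau-d_\tau-T-z$. By Lemma~\ref{lem:half},
twice her markup in the posted menu is at least
\[
t_\tau(p_\tau)+z-2(d_\tau+T+z)\;\ge\;
x_\tau V_\tau-2d_\tau+(z-u_\tau)-2(T+z).
\]
The expected markup is at most $r$, and $(T+z)\Pr[H]\le\pi$
by~\eqref{eq:tail}. Hence
\[
\E[(xV-2d)\one_H]+\min_{h\in\mathcal H}\E[h(z-u)]\le2r+2\pi\le2\rho .
\]
This extends to all schemes by continuity, since any scheme can be mixed
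with the scheme $x=1$, $t=0$, $u=V$, $d=0$. The schemes form a convex set,
$\mathcal H$ is convex and compact, and the left side of~\eqref{eq:game} is
affine in each. The minimax theorem gives one $h$ that works for all schemes.

\emph{Without subsidies.} We show that $h=\one_H$ works, using a random
threshold to remove the lotteries.\footnote{Random thresholds also turn
lotteries into prices when the value is the only private information;
see~\cite{mv}.} Draw $\gamma$ uniformly from $(0,1)$. For each $\sigma$ with
$x_\sigma>\gamma$, post the sure offer
\[
\Big(1,\ \frac{t_\sigma}{2(x_\sigma-\gamma)}\Big).
\]
All markups are nonnegative. Fix $\tau\in H$ and let $\delta=V_\tau-T>0$. If
$\gamma\ge u_\tau/\delta$, then
$t_\sigma(p_\tau)\ge x_\sigma\delta-u_\tau\ge\delta(x_\sigma-\gamma)$, so
every offer has markup at least $\delta/2$ for her. If
$\gamma<x_\tau-t_\tau(p_\tau)/(2\delta)$, her own offer is present and has
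markup below $\delta$, so she accepts some offer. The lower bound on $\gamma$
is nonnegative and the upper bound is at most $1$. Her expected markup is
therefore at least
\[
\frac\delta2\Big(x_\tau-\frac{t_\tau(p_\tau)}{2\delta}-\frac{u_\tau}\delta\Big)
\;\ge\;\frac{x_\tau V_\tau-u_\tau-d_\tau-2T}{4},
\]
where we used the right inequality in~\eqref{eq:scheme}. Thus
$\E[(xV-u-d-2T)\one_H]\le4r$. The left side of~\eqref{eq:game} is then at
most $4r+(2T+z)\Pr[H]\le4r+2\pi=2\rho$.
\end{proof}

We now combine the slots. Fix a merchant $i$ with $a_i>0$ and drop her
index. For $\ell=0,1,\dots$, let $z_\ell=2^\ell a$, and let $h_{j\ell}$ be
given by Lemma~\ref{lem:certificate} for slot $j$ and $z=z_\ell$. For the
analysis only, draw $\xi_j$ uniformly from $[0,1)$ for each $j$,
independently of everything else. Say that $j$ is \emph{flagged at level
$\ell$} if $\xi_j<h_{j\ell}(\theta_j)$.

Let $K_j$ be the least $\ell\ge0$ such that no slot other than $j$ is flagged
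at level $\ell$ or above. It is independent of $(\theta_j,\xi_j)$. By a union
bound,
\begin{equation}
\label{eq:K}
\Pr[K_j>\ell]\le\sum_k\sum_{n\ge\ell}\frac{2\rho_k}{z_n}=2^{2-\ell},
\qquad\text{so}\qquad
\E K_j\le\sum_{\ell\ge0}\min(1,2^{2-\ell})=4 .
\end{equation}
The priority rule has the following property:
\begin{equation}
\label{eq:unique}
\text{at most one slot $j$ is flagged at its own level $K_j$.}
\end{equation}
If two slots $j$ and $k$ were, we would have both $K_k>K_j$ and $K_j>K_k$.

Let $\Lambda_i=\{j:V_j>T_j+z_{K_j}\}$. A slot in $\Lambda_i$ is flagged at
its own level, so $|\Lambda_i|\le1$. If $a_i=0$, let $\Lambda_i=\emptyset$;
in this case $\pi_{ij}=0$, and hence $V_{ij}\le T_{ij}$, for all $j$. For a
mechanism with allocation $(S_1,\dots,S_m)$ under honest reporting, define
\[
D=\sum_i\E\,v_i(S_i\setminus\Lambda_i).
\]

\begin{lemma}
\label{lem:benchmark}
Every mechanism admitted in the benchmark has revenue at most $3D+2R$.
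\end{lemma}
\begin{proof}
Let $D_i$ be the $i$th term of $D$. We show that $i$ pays at most $3D_i+2a_i$
in expectation. If $a_i=0$, this follows from individual rationality.
Otherwise drop the index $i$. For her type $\theta$, let $u(\theta)\ge0$ be
her interim utility, and let
\[
x_j(\theta)=\Pr[j\in S\mid\theta],\qquad
d_j(\theta)=\E[v(S\setminus\{j\})\mid\theta].
\]

Fix $j$ and condition on $(\theta_k,\xi_k)_{k\ne j}$, which fixes $K_j$. Let
$t_\sigma(\omega)$ be her expected payment if she reports
$(\sigma,\theta_{-j})$ and $\omega_j=\omega$. By independence, this does not
depend on her true component $\theta_j$. As functions of $\theta_j$, the
quantities $x_j,u,d_j,t$ form a scheme. The left inequality
in~\eqref{eq:scheme} follows from incentive compatibility and monotonicity,
and the right one from subadditivity.

Apply Lemma~\ref{lem:certificate} at level $K_j$, remove the conditioning,
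and sum over $j$. By~\eqref{eq:unique},
\[
\sum_j\E\big[(x_jV_j-2d_j)\one\{j\in\Lambda\}\big]
\le\sum_j\E\big[u\,\one\{j\text{ is flagged at level }K_j\}\big]+2a
\le\E u+2a .
\]
Since $|\Lambda|\le1$, we have $\sum_j\E[d_j\one\{j\in\Lambda\}]\le D_i$.
By subadditivity, her expected payment is
\[
\E\,v(S)-\E u\le D_i+\sum_j\E\big[x_jV_j\one\{j\in\Lambda\}\big]-\E u
\le3D_i+2a. \qedhere
\]
\end{proof}

\subsection{Posting the Menus}

We next show that posted menus earn a constant fraction of $R$. Some care is
needed, because a merchant who is offered several menus may take a subsidy
from one in place of a profitable offer from another.

\begin{lemma}
\label{lem:menus}
$\Pi\le2\,\Menu$ and $R\le10\,\Menu$.
\end{lemma}
\begin{proof}
In each mechanism below, let $\alpha_i$ be the probability that $i$ wins a
slot and $\beta_j$ the probability that $j$ is sold. The set $F_i$ of slots
unsold when $i$ arrives is independent of $\theta_i$.

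First offer each slot $j$ to each $i$ at a fixed price $s_{ij}$ that attains
$\pi_{ij}$, breaking ties toward buying. Consider the event that $j\in F_i$
and no other $k\in F_i$ has $V_{ik}\ge s_{ik}$. It is independent of
$\theta_{ij}$ and has probability at least $1-\alpha_i-\beta_j$. On this
event, $i$ buys $j$ whenever $V_{ij}\ge s_{ij}$. Writing
$2s_{ij}=a_i+b_j+(2s_{ij}-T_{ij})$, we see that twice the revenue is at least
\[
\sum_ia_i\alpha_i+\sum_jb_j\beta_j+\sum_{i,j}\pi_{ij}(1-\alpha_i-\beta_j)\ge\Pi .
\]

For the second claim, choose for each $(i,j)$ a menu at reserve $T_{ij}$ and
a best response whose expected markup is nonnegative and arbitrarily close
to $r_{ij}$. Use empty menus if $a_i=0$. Denote the markup of this response by
$2y_{ij}$, a function of $\theta_{ij}$. We post these menus with all markups
halved.

Fix $i$ with $a_i>0$ and drop her index. Let $U_j\ge0$ be her best utility
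from the halved menu for $j$ alone. We record three facts.
\begin{enumerate}
\item[(a)] Every best response to this menu has markup at least $y_j$, by
Lemma~\ref{lem:half}. Also $U_j\ge y_j$, since she can repeat her original
choice.
\item[(b)] If $y_j>s\ge0$, then $V_j>T_j+2s$, since her original choice had
nonnegative utility. By~\eqref{eq:tail}, $\Pr[y_j>s]\le\pi_j/(a+2s)$.
\item[(c)] For $z>0$, we have $z\Pr[U_j\ge z]\le r_j+\E\min(y_j^+,z)$.
\end{enumerate}
To see (c), add $z$ to every markup in the halved menu. Types with $U_j\ge z$
can keep their choices and the others decline. So
$r_j\ge\E[(y_j+z)\one\{U_j\ge z\}]$. Now use $\E y_j\ge0$ and
$y_j\one\{U_j<z\}\le\min(y_j^+,z)$. Halving markups and adding $z$ both
preserve sure offers.

If she accepts an offer for slot $k$, then her markup is at least $y_k$, and
$U_k\ge U_j\ge y_j$ for all $j\in F$. If she declines everything, then
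$y_j\le0$ for all $j\in F$. In both cases her markup is at least
\[
\sum_{j\in F}y_j-\sum_{(j,k):\,j\ne k}y_j^+\one\{U_k\ge y_j\}.
\]
Write $\bar r=\sum_jr_j$ and $\bar\pi=\sum_j\pi_j$, so that
$a=2\bar r+\bar\pi$. By independence, (c) with $z=y_j$, and then (b), the
expectation of the subtracted sum is at most
\[
\sum_{j\ne k}\Big(r_k\Pr[y_j>0]+\E\min(y_j^+,y_k^+)\Big)
\le\frac{\bar r\bar\pi}{a}+\int_0^\infty\Big(\frac{\bar\pi}{a+2s}\Big)^2ds
=\frac{\bar\pi}2 .
\]

The reserves bring in at least $\sum_jb_j\beta_j$. Since
$\Pr[j\in F_i]\ge1-\beta_j$ and $b_j\ge\sum_i\E y_{ij}$, the revenue is at
least
\[
\sum_jb_j\beta_j+\sum_{i,j}(1-\beta_j)\,\E y_{ij}-\frac\Pi2
\ge\sum_{i,j}\E y_{ij}-\frac\Pi2 .
\]
Hence $\sum_{i,j}r_{ij}\le2\,\Menu+\Pi\le4\,\Menu$, and
$R=2\sum_{i,j}r_{ij}+\Pi\le10\,\Menu$.
\end{proof}

\subsection{Pricing the Remaining Value}

The quantity $D$ involves no payments. To bound it we use two published
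results.

\begin{lemma}[Correa and Cristi~\cite{cc}]
\label{lem:prophet}
Suppose agents with independent, finitely supported, monotone subadditive
valuations arrive in a fixed order. The best online policy, which sees each
valuation on arrival and irrevocably assigns a set of remaining items,
obtains at least $1/6$ of the expected optimal welfare.
\end{lemma}

\begin{lemma}[Talagrand~{\cite[Theorem 3.1.1]{talagrand}}]
\label{lem:talagrand}
Let $A$ be a set of positive probability in a finite product probability
space. Let
$N(\theta)=\min_{\theta',\theta''\in A}|\{j:\theta_j\notin\{\theta'_j,\theta''_j\}\}|$.
Then $\E\,2^N\le\Pr[A]^{-2}$.
\end{lemma}

\begin{lemma}
\label{lem:residual}
For every allocation rule, $D\le24\,\Bundle+20R+10\Pi$.
\end{lemma}
\begin{proof}
By subadditivity we may divide $S_i\setminus\Lambda_i$ into groups and bound
each group separately.

If $j\notin\Lambda_i$ and $V_{ij}>T_{ij}$, then $a_i>0$ and, dropping
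indices, $V$ lies in one of the $1+K_j$ intervals $(T,T+z_0]$ and
$(T+z_\ell,T+z_{\ell+1}]$ for $0\le\ell<K_j$. The endpoints of each interval
differ by a factor of at most two. So each contributes at most $2\pi_{ij}$ to
$\E V$, by~\eqref{eq:tail}. As $K_j$ is independent of $V$,
inequality~\eqref{eq:K} bounds the total contribution of these slots by
$10\Pi$.

If $V_{ij}\le a_i+b_j$, then either $V_{ij}\le4b_j$ or
$V_{ij}\le\lambda_i:=4a_i/3$. Slots of the first kind contribute at most
$4R$, because each slot is allocated at most once. For the second kind,
define
\[
w_i(\theta_i,S)=v_i\big(\theta_i,\{j\in S:V_{ij}\le\lambda_i\}\big).
\]
This is monotone and subadditive, and depends only on the components in $S$.
Let $W$ be the expected optimal welfare for these valuations. Then
$D\le W+4R+10\Pi$, and it remains to prove $W\le24\,\Bundle+16R$.

The best online policy for the $w_i$ has continuation values
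$\Phi_{m+1}=0$ and
\[
\Phi_i(F)=\E\max_{S\subseteq F}\big(w_i(S)+\Phi_{i+1}(F\setminus S)\big).
\]
Lemma~\ref{lem:prophet} gives $\Phi_1(J)\ge W/6$. Suppose that $i$ arrives
when $F$ is unsold. Let $q(S)=\Phi_{i+1}(F)-\Phi_{i+1}(F\setminus S)\ge0$,
and put
\[
X=\max_{S\subseteq F}\big(w_i(S)-q(S)/2\big),\qquad
Y=\max_{S\subseteq F}\big(w_i(S)-q(S)\big).
\]
Let $f\ge0$ be a median of $X$. Offer each nonempty $S\subseteq F$ at price
$f+q(S)/2$, breaking ties toward buying. If $f>0$, she buys whenever
$X\ge f$, since $v_i\ge w_i$. So if $P$ is the set she buys, her expected
payment is at least $f/2+\E\,q(P)/2$.

Apply Lemma~\ref{lem:talagrand} with $A=\{X\le f\}$. Jensen's inequality
gives $\E N\le2$. For $\theta',\theta''$ attaining $N(\theta)$,
subadditivity and monotonicity give
\[
w_i(\theta,S)\le w_i(\theta',S)+w_i(\theta'',S)+\lambda_iN(\theta).
\]
Subtracting $q(S)$ shows that $Y\le2f+\lambda_iN$, so
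$\E Y\le2f+2\lambda_i$. Also $\E Y=\Phi_i(F)-\Phi_{i+1}(F)$. Her expected
payment is thus at least
\[
\frac{\E Y+\E\,q(P)}4-\frac{\lambda_i}2
=\frac{\Phi_i(F)-\E\,\Phi_{i+1}(F\setminus P)}4-\frac{\lambda_i}2 .
\]
The expected sum over $i$ telescopes. It gives
$\Bundle\ge\Phi_1(J)/4-2R/3\ge W/24-2R/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:benchmark}, \ref{lem:residual} and~\ref{lem:menus}, every
mechanism admitted in the benchmark has revenue at most
\[
3D+2R\le72\,\Bundle+62R+30\Pi\le72\,\Bundle+680\,\Menu. \qedhere
\]
\end{proof}

\section{Impossibility Results}
\label{sec:impossibility}

Neither term in Theorem~\ref{thm:main} can be dropped. If one additive
merchant values each of $L$ slots at $1$, then a bundle price earns $L$ and
posted menus earn at most $1$. Conversely, take one merchant and one slot.
Let her value and purchase probability both equal $2^{-\ell}$ with
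probability proportional to $2^\ell$, for $\ell=1,\dots,L$. Up to the
normalizing factor, a fee of $1$ per purchase earns $L$, while every fixed
price earns less than $2$. By~\cite{myerson}, no mechanism without contingent
payments does better than a fixed price.

It is less clear that the first statement of the theorem needs lotteries,
since the second does not. We show that it does.

\begin{theorem}
\label{thm:deterministic}
For every positive integer $M$, there is a market with one merchant, one
slot, and two states in which $\OPT>0$ and every deterministic truthful
mechanism earns at most $11\,\OPT/M$.
\end{theorem}
\begin{proof}
Let $L=2^{M+1}$ and $B=2L\cdot4^{M+L}$. We describe a belief by a
\emph{position} $q$, with purchase probability $(q+B)/(4^{M+L}+B)$. Expected
contingent payments are then exactly the affine functions of $q$. The types
are listed below. Their probabilities are proportional to the weights, and
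we compute revenue using the weights.
\[
\begin{array}{l|ccc}
&\text{position}&\text{value}&\text{weight}\\\hline
\text{low types, }1\le\ell\le M&4^\ell&2^{\ell+1}&2^{-\ell}\\
\text{high types, }M<\ell\le M+L&4^\ell&2\cdot4^\ell&4^{-\ell}\\
\text{the outlier}&-B&0&L/B
\end{array}
\]

Offer the slot with certainty at expected payment $q$. For each $\ell\le M$,
also offer it with probability $1/2$ at expected payment
$(2^{-\ell}q+2^\ell)/2$. For $q>0$ this is at least $\sqrt q$, with equality
at $q=4^\ell$. It is a best response for low type $\ell$ to take lottery
$\ell$, and for all other types to take the certain offer. The low types
contribute $M$, the high types $L$, and the outlier $-L$. So $\OPT\ge M$.

Now fix a deterministic truthful mechanism. A losing type has nonpositive
expected payment, so we may assume that some report wins. Let $c(q)$ be the
least expected payment at position $q$ among winning reports. This function
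is concave. A winning type at $q$ pays $c(q)$, which is at most her value.
The outlier pays at most $\min(0,c(-B))$.

Let $P$ be the set of positions of types with positive expected payment,
which we may assume is nonempty. Let $q_*=\min P$ and $c_*=c(q_*)\le B/L$.
Let $\sigma$ be the least nonnegative number such that
\begin{equation}
\label{eq:slope}
c(q)\le c_*+\sigma(q-q_*)\qquad\text{for all }q\in P.
\end{equation}
If $\sigma>0$, then $\sigma$ is the slope of a chord starting at $q_*$, and
concavity gives $c(-B)\le c_*-\sigma B$. So the outlier contributes at most
$1-\sigma L$. This bound also holds if $\sigma=0$.

The weights at least halve from each positive position to the next, and
weight times value is $2$. So the terms $c_*$ in~\eqref{eq:slope} contribute
at most $4$ in total. If $P$ has no low position beyond $q_*$, the slope
terms contribute at most $\sigma L$, and the revenue is at most $5$.

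Otherwise let $4^k>q_*$ be the largest low position in $P$, and let
\[
\sigma'=\max\Big(0,\frac{c(4^k)-c_*}{4^k-q_*}\Big)
\le\min\Big(\sigma,\ \frac83\,2^{-k}\Big).
\]
By concavity, \eqref{eq:slope} holds with $\sigma'$ in place of $\sigma$ for
the high types. Their slope terms therefore contribute at most $\sigma'L$.
Those of the low types contribute at most
\[
\sigma\sum_{\ell\le k}2^\ell\le\sigma'2^{k+1}+(\sigma-\sigma')2^{k+1}
\le\frac{16}3+(\sigma-\sigma')L .
\]
The multiples of $L$ cancel, and the revenue is at most $1+4+16/3<11$.
\end{proof}

\section{A General Framework}
\label{sec:general}

The response to a deal may depend on which other deals are shown, and a
merchant's beliefs about different slots may be correlated. The general
framework of~\cite{cmmw} allows both. In this section we show that a constant
guarantee holds for all such beliefs. The mechanism again either posts bundle
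prices or sells essentially one slot to each merchant, but its payments no
longer separate across slots.

\subsection{Model}

Valuations are as in Section~\ref{sec:model}. Let $\mathcal O$ be the set of
allocations. For each $o\in\mathcal O$, merchant $i$ has a finite state space
$\Omega_{i,o}$ and a belief $p_i(o)$ over it. Her type consists of her
valuation components and these beliefs. The beliefs may be arbitrarily
correlated with each other and with her valuation. Types have finite support
and are independent across merchants. After $o$ is chosen, a state is drawn
from $p_i(o)$ and observed, and $i$'s payment may depend on it. We define
$\OPT$ accordingly.

\subsection{A Class of Truthful Mechanisms}

\begin{theorem}
\label{thm:general}
For every $\eta\in(0,1)$, there is a truthful mechanism with revenue at least
$(1-\eta)\OPT/540$ that either is a bundle-price mechanism or, with
probability at least $1-\eta$, gives every merchant at most one slot.
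\end{theorem}

The construction sets reserves from rival bids, as in~\cite{yao}. It settles
payments on a rarely chosen random outcome, as in decision
markets~\cite{ckrs}. Realized payments can therefore be large.

\begin{proof}
Define $a,b,T,\pi,R,\Pi$ and $\Lambda_i$ as in Section~\ref{sec:mechanism},
for the market with the same valuations and one-element state spaces. Let
$\Menu$ refer to that market. Its posted menus use no states, so they are
available here.

Fix a mechanism admitted in the benchmark, with revenue $Z$. For each type
$\sigma$ of merchant $i$, let $j_\sigma$ minimize
$\E[v_i(S_i\setminus\{j\})\mid\sigma]$ over $j$. Let $d_\sigma$ be the minimum
and let $x_\sigma=\Pr[j_\sigma\in S_i\mid\sigma]$. Since $|\Lambda_i|\le1$ and
$\Lambda_i$ is independent of $S_i$ given her type,
$\sum_i\E\,d_{\theta_i}\le D$. The expected payment of type $\theta$ when she
reports $\sigma$ has the form
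\[
t_\sigma(\theta)=\sum_{o\in\mathcal O}\ \sum_{\omega\in\Omega_{i,o}}
p_i(o)(\omega)\,t_\sigma(o,\omega),
\]
where $p_i$ is the belief of $\theta$ and the coefficients
$t_\sigma(o,\omega)$ do not depend on $\theta$.

Give $i$ the reserves $Q_{ij}=T_{ij}+\max_{k\ne i}(V_{kj}-T_{kj})^+$, computed
from the others' reports, with an empty maximum read as zero. She may decline,
or choose for any $\sigma$ one of two options with markup $t_\sigma/2$. The
first gives her slot $j_\sigma$ with probability $x_\sigma$ and charges its
reserve if she wins. The second gives her nothing. We select the best option
for her reported type, breaking ties toward options that give nothing. She
then requests $j$ only if $V_{ij}>Q_{ij}$, so no slot is requested twice.

With probability $1-\eta$, run the selected lotteries and charge only the
reserves. With probability $\eta$, choose $o\in\mathcal O$ uniformly, observe
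the states, and charge a merchant who selected an option for $\sigma$ the
amount
\[
\frac{(1-\eta)|\mathcal O|}{\eta}\cdot\frac{t_\sigma(o,\omega)}2 .
\]
Her expected utility is $1-\eta$ times that of her option, plus a nonnegative
term that does not depend on her report. So the mechanism is truthful. Its
revenue is at least $(1-\eta)Z'$, where $Z'$ is the expected total markup.

Consider type $\theta$, with utility $u$ in the original mechanism, and let
$j=j_\theta$. With markups $t_\sigma$, every option would give her at most
$u$. The better of her own two would give her at least
$u-d_\theta-e_\theta$, where $e_\theta=x_\theta\min(V_{ij},Q_{ij})$. By
Lemma~\ref{lem:half},
\[
Z'\ge Z/2-D-\sum_i\E\,e_{\theta_i}.
\]
When $V_{ij}\le T_{ij}$, we have $e_\theta\le a_i+x_\theta b_j$. By
feasibility of the original allocation, these cases contribute at most $2R$
to the last sum. By independence and~\eqref{eq:tail}, the other cases
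contribute at most
\[
\sum_{i,j}T_{ij}\Pr[V_{ij}>T_{ij}]
+\sum_j\int_0^\infty\Big(\sum_i\Pr[V_{ij}>T_{ij}+s]\Big)^2ds
\le\Pi+\sum_{j:\,b_j>0}\frac{(\sum_i\pi_{ij})^2}{b_j}\le2\Pi .
\]
Here slots with $b_j=0$ contribute nothing, since they have $V_{ij}\le T_{ij}$
for all $i$. Lemmas~\ref{lem:menus} and~\ref{lem:residual} now give
\[
Z\le2Z'+2D+4R+4\Pi\le2Z'+488\,\Menu+48\,\Bundle .
\]
The coefficients sum to $538$. Choosing mechanisms close enough to the
suprema completes the proof.
\end{proof}

\subsection{Application: Platform, Merchants, and Consumers}

The objective in~\cite{cmmw} gives equal weight to the platform's revenue and
the merchants' utility. We can now give the platform any larger weight.
Return to the model of Section~\ref{sec:model}, and suppose that consumers
gain $g_{ij}(p_{ij})\ge0$ when $i$ wins $j$, where $g_{ij}$ is convex. For
$\mu\in[0,1]$, consider the expectation of
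\[
\text{revenue}\;+\;\mu\cdot\text{merchant utility}\;+\;\text{consumer gain}.
\]

\begin{theorem}
Some truthful mechanism obtains at least $1/760$ of the supremum of this
objective over all Bayesian incentive compatible, interim individually
rational mechanisms.
\end{theorem}
\begin{proof}
Let $W^*$ be the expected maximum of $\sum_iv_i(S_i)$, and let
$G_j=\E\max_ig_{ij}(p_{ij})$. Revenue and merchant utility sum to
$\sum_iv_i(S_i)$, so the supremum is at most $\OPT+\mu W^*+\sum_jG_j$.
Merchant utility and consumer gain are nonnegative. Hence
Theorem~\ref{thm:main} gives an objective arbitrarily close to $\OPT/752$,
and the VCG mechanism gives at least $\mu W^*$. It suffices to obtain
$\sum_jG_j/4$.

We use a scoring rule rebate as in~\cite{cmmw}. On the finitely many possible
beliefs, $g_{ij}$ is a maximum of finitely many linear functions
$p\mapsto s(p)$. Let each merchant in turn take any unsold slots. For each
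slot $j$ she takes, she chooses one such $s$ and pays
$G_j/4-s(\omega_{ij})/2$. She chooses $s$ with $s(p_{ij})=g_{ij}(p_{ij})$. By
monotonicity, she takes every unsold slot with $g_{ij}(p_{ij})/2>G_j/4$. A
sale gives the platform and consumers together $G_j/4+g_{ij}(p_{ij})/2$. If
$j$ is sold with probability $\beta_j$, it thus contributes at least
\[
\beta_j\frac{G_j}4+(1-\beta_j)\sum_i
\E\Big(\frac{g_{ij}(p_{ij})}2-\frac{G_j}4\Big)^+\ge\frac{G_j}4. \qedhere
\]
\end{proof}

\section{Conclusion}

Contingent payments can raise revenue by an unbounded factor. For subadditive
merchants and independent slots, we have shown that contracts on single
slots, together with ordinary bundle prices, capture a constant fraction of
the resulting optimum. Whether lotteries are needed depends on subsidies:
without them deterministic mechanisms lose only a constant, and with them the
loss is unbounded even for one purchase decision. Constant guarantees also
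hold for general beliefs and for objectives that weigh all three parties.

The best constants remain open. So does the case in which participation must
be worthwhile in every realized state, and not only in expectation.

\end{document}
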